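\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newcommand{\Pb}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ed}{{\mathrm d}}
\newcommand{\tx}{{\tilde X}}
\newcommand{\dt}{{\delta t}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{\bf\Large Jet Schemes as It\^o Processes:\\ a Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Armstrong and Brigo that the $2$-jet
scheme converges in mean square, with order one half, to the solution of an
It\^o stochastic differential equation (SDE). We show that at the grid times the
scheme satisfies an exact integral equation, which has the same coefficient
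function as the SDE. We then obtain the theorem from one estimate on the
difference of the two integrands. We assume no convergence result for any other
numerical scheme. We also show that the bound on third derivatives in the
theorem cannot be imposed at the origin alone, and we prove convergence in
probability when this bound is dropped.
\end{abstract}

\medskip

AMS classification codes: 60H35, 65C30, 60H10, 58A20

\section{Introduction}

It\^o SDEs were interpreted as fields of $2$-jets by Armstrong and Brigo in
\cite{AB}. They attach a smooth map $\gamma_x$ with $\gamma_x(0)=x$ to each
state $x$, and move from $x$ to $\gamma_x(\delta W)$ in one time step. Their
main theorem, \cite[Theorem 1]{AB}, says that this scheme approximates an It\^o
SDE with mean square error $O(\dt)$. We will give a simpler proof of this
theorem.

The existing arguments separate a step of the scheme into terms of different
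orders. The proof in \cite{AB} quotes the convergence theorem and a moment bound
for the Euler scheme from \cite{KP}. It then splits the difference between the
two schemes into four kinds of sum, each with its own estimate. Armstrong and
King \cite{AK} treat a wider class of jet schemes by proving a general theorem
for comparing two schemes and applying it repeatedly. Recent work on schemes
built from the exponential map \cite{WS,ZS} also combines a Taylor expansion
with a comparison to the Euler scheme. Another possible route is to bound both
the mean and the mean square of the error in one step, and then to quote
Milstein's theorem \cite{Mi} on the accumulation of such errors (see \cite{BIK}
for a related framework). Most of the work then lies in the quoted theorem.

The advantage of our approach is that the step is never split up. One
application of It\^o's lemma puts the scheme and the SDE in the same form, and
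we subtract one from the other. There is no intermediate scheme, no double sum,
no estimate of a conditional mean and no preliminary moment bound for the
scheme. From stochastic analysis we need only It\^o's lemma, the It\^o isometry
and the existence of a square integrable solution of the SDE. These are stated
in Appendix \ref{app:classical}.

Both of the underlying ideas are classical. Following the Brownian path within
each step goes back to McKean's construction of Brownian motion on Lie groups
(\cite{Mc60}, \cite[Section 4.8]{Mc69}). Subtracting two integral equations and
finishing with a Gronwall argument is the usual treatment of the Euler scheme
\cite{KP,HMS}. Our contribution is to observe that the first idea allows the
second to be applied directly to a general $2$-jet scheme.

In Section \ref{sec:ito} we derive the integral equation for the scheme. In
Section \ref{sec:convergence} we state and prove the convergence theorem. In
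Section \ref{sec:third} we discuss the hypothesis on third derivatives. It is
printed in \cite{AB} as a bound at the origin but used there as a global bound,
and we show by an example that the theorem fails under the first reading. Two
supplements, which the main proof does not need, are proved in Appendix
\ref{app:supplements}.

\section{Jet schemes as It\^o processes}
\label{sec:ito}

\subsection{The scheme and its SDE}

Let $(x,u)\mapsto\gamma_x(u)$ be a smooth map from $\R^n\times\R^d$ to $\R^n$
with $\gamma_x(0)=x$. We write $\partial_\alpha=\partial/\partial u^\alpha$ and
$\Delta=\sum_{\alpha=1}^d\partial_\alpha^2$. Let $W$ be a standard Brownian
motion in $\R^d$, and fix $x_0\in\R^n$ and $T>0$. Given an integer $N\geq1$, put
\[
\dt=T/N,\qquad t_k=k\,\dt,\qquad \delta W_k=W_{t_{k+1}}-W_{t_k}.
\]
The {\em $2$-jet scheme} of \cite{AB} is the process $X=X^N$ given by $X_0=x_0$
and
\begin{equation}
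X_{t_k+\epsilon}=\gamma_{X_{t_k}}\!\left(\frac{\epsilon}{\dt}\,\delta W_k\right),
\qquad 0\leq k<N,\quad \epsilon\in[0,\dt].
\label{eq:scheme}
\end{equation}
We wish to compare it with the solution of
\begin{equation}
\ed\tx_t=a(\tx_t)\,\ed t+\sum_{\alpha=1}^d b_\alpha(\tx_t)\,\ed W^\alpha_t,
\qquad \tx_0=x_0,
\label{eq:sde}
\end{equation}
where $a(x)=\frac12\Delta\gamma_x(0)$ and
$b_\alpha(x)=\partial_\alpha\gamma_x(0)$.

\begin{example}
\label{ex:square}
Take $n=d=1$ and $\gamma_x(u)=x+u^2$, so that $\tx_t=x_0+t$. By It\^o's lemma,
the increment of the scheme over one step is
\[
(\delta W_j)^2=\dt+\int_{t_j}^{t_{j+1}}2(W_s-W_{t_j})\,\ed W_s .
\]
The error $X_T-\tx_T$ is therefore a single It\^o integral, whose integrand has
size $\sqrt\dt$. The It\^o isometry gives $\E|X_T-\tx_T|^2=2T\,\dt$.
\end{example}

\subsection{An exact integral equation}

Let us make the same calculation for a general $\gamma$. To handle drift and
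diffusion together, we introduce an $n\times(1+d)$ matrix and a column vector,
\[
G(x,u)=\left(\tfrac12\Delta\gamma_x(u),\ \partial_1\gamma_x(u),\ \ldots,\
\partial_d\gamma_x(u)\right),
\qquad Z_t=(t,W^1_t,\ldots,W^d_t)^\top .
\]
In this notation the SDE \eqref{eq:sde} reads
\begin{equation}
\tx_t=x_0+\int_0^t G(\tx_s,0)\,\ed Z_s .
\label{eq:sdeG}
\end{equation}

\begin{lemma}
\label{lemma:exact}
{\bf (The scheme as an It\^o integral).}
For $s\in[t_j,t_{j+1})$ let $H_s=G(X_{t_j},W_s-W_{t_j})$. Then
\begin{equation}
X_{t_k}=x_0+\int_0^{t_k}H_s\,\ed Z_s,\qquad 0\leq k\leq N.
\label{eq:schemeG}
\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's lemma on $[t_j,t_{j+1}]$ to the function $\gamma$ and the adapted
process $s\mapsto(X_{t_j},W_s-W_{t_j})$. The first component is constant in $s$,
so only derivatives in $u$ appear:
\[
X_{t_{j+1}}-X_{t_j}=\gamma_{X_{t_j}}(\delta W_j)-\gamma_{X_{t_j}}(0)
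=\int_{t_j}^{t_{j+1}}H_s\,\ed Z_s .
\]
Now sum over $j<k$.
\end{proof}

Equations \eqref{eq:sdeG} and \eqref{eq:schemeG} explain why the limit sees only
the $2$-jet of $\gamma_x$. The SDE reads the first two derivatives of $\gamma_x$
at the origin, and the scheme reads the same derivatives at a distance of order
$\sqrt\dt$ from the origin.

\section{Convergence in mean square}
\label{sec:convergence}

We write $|\cdot|$ for the Euclidean norm of the entries of a vector or matrix,
and $\|\xi\|=(\E|\xi|^2)^{1/2}$. Let $F$ be a progressively measurable
$n\times(1+d)$ matrix process. Using the Cauchy--Schwarz inequality for the
$\ed s$ integral and the It\^o isometry for the $\ed W$ integral, we have
\begin{equation}
\left\|\int_r^tF_s\,\ed Z_s\right\|^2\leq(1+T)\int_r^t\|F_s\|^2\,\ed s,
\qquad 0\leq r\leq t\leq T,
\label{eq:isometry}
\end{equation}
whenever the integral on the left is defined. We can now prove
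\cite[Theorem 1]{AB}.

\begin{theorem}
\label{th:main}
{\bf (Armstrong--Brigo).}
Suppose that for some constant $K$ and all indices $\alpha,\beta,\mu$:
\begin{itemize}
\item[\rm(H1)] the maps $x\mapsto\partial_\alpha\gamma_x(0)$ and
$x\mapsto\partial_\alpha\partial_\beta\gamma_x(0)$ are $K$-Lipschitz;
\item[\rm(H2)] $|\partial_\alpha\partial_\beta\partial_\mu\gamma_x(u)|\leq K$
for all $x$ and $u$.
\end{itemize}
Then there is a constant $C$, which does not depend on $N$, such that
\begin{equation}
\sup_{t\in[0,T]}\E|X_t-\tx_t|^2\leq C\,\dt .
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
The letters $C$ and $L$ denote constants depending only on $\gamma$, $x_0$ and
$T$. The value of $C$ is allowed to vary.

We start with two bounds on increments. By (H1), $G(\cdot,0)$ is Lipschitz. So
$\tx$ exists and $\|\tx_t\|\leq C$, and \eqref{eq:isometry} applied to
\eqref{eq:sdeG} gives
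\begin{equation}
\|\tx_t-\tx_s\|\leq C\sqrt{|t-s|}.
\label{eq:holder}
\end{equation}
Also by (H1), the first two derivatives of $\gamma_x$ at $0$ are bounded by
$C(1+|x|)$. Integrating (H2) once, twice and three times along the segment from
$0$ to $u$, we find
\[
|G(x,u)-G(x,0)|+|\gamma_x(u)-x|\leq C(1+|x|)(|u|+|u|^3).
\]
Hence if $U\sim{\cal N}(0,\sigma^2I)$ with $\sigma^2\leq\dt$, and $\xi$ is
independent of $U$, then
\begin{equation}
\|G(\xi,U)-G(\xi,0)\|+\|\gamma_\xi(U)-\xi\|\leq C(1+\|\xi\|)\sqrt\dt .
\label{eq:step}
\end{equation}

Now put $e_j=\|X_{t_j}-\tx_{t_j}\|$, so that $\|X_{t_j}\|\leq C+e_j$. For
$s\in[t_j,t_{j+1})$ the increment $W_s-W_{t_j}$ is independent of $X_{t_j}$. So
\eqref{eq:step} and \eqref{eq:holder} give
\begin{equation}
\begin{split}
\|H_s-G(\tx_s,0)\|
&\leq\|H_s-G(X_{t_j},0)\|+C\|X_{t_j}-\tx_s\|\\
&\leq C\big(e_j+\sqrt\dt\big).
\end{split}
\label{eq:integrands}
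\end{equation}
Subtracting \eqref{eq:sdeG} from \eqref{eq:schemeG} and using
\eqref{eq:isometry}, we obtain
\begin{equation}
e_k^2\leq C\,\dt\sum_{j<k}(e_j^2+\dt)\leq L\,\dt\,S_k,
\qquad\text{where } S_k=1+\sum_{j<k}e_j^2 .
\label{eq:recursion}
\end{equation}
Thus $S_0=1$ and $S_{k+1}\leq(1+L\,\dt)S_k$. By induction these quantities are
all finite, with $S_k\leq\exp(LT)$ for $k\leq N$. Therefore
$e_k^2\leq C\,\dt$.

Finally, let $t=t_k+\epsilon$ with $k<N$ and $\epsilon\in[0,\dt]$. Applying
\eqref{eq:step} with $\xi=X_{t_k}$ and $U=(\epsilon/\dt)\,\delta W_k$, together
with \eqref{eq:holder}, we conclude that
\[
\|X_t-\tx_t\|\leq\|X_t-X_{t_k}\|+e_k+\|\tx_{t_k}-\tx_t\|\leq C\sqrt\dt .
\qedhere
\]
\end{proof}

Example \ref{ex:square} shows that the order in \eqref{eq:main} cannot be
improved.

\section{The bound on third derivatives}
\label{sec:third}

The statement in \cite{AB} asks for a uniform bound on the third derivatives,
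but its displayed formula evaluates them at $u=0$. The proof there uses this
hypothesis to bound the Taylor remainder by $C|u|^3$ for every $u$, so the
intended meaning is (H2). The later paper \cite{AK} also describes the bounds of
\cite{AB} as global. Some condition away from the origin is unavoidable.

\begin{example}
\label{ex:counter}
Take $n=d=1$ and $\gamma_x(u)=x+u^4\exp(u^4)$. The first three derivatives
vanish at $u=0$ for every $x$, and $\tx_t=x_0$. No step of the scheme is
negative, so
\[
X_T-\tx_T\geq(\delta W_0)^4\exp\big((\delta W_0)^4\big).
\]
The right hand side has infinite second moment for every $N$.
\end{example}

One might instead take the remainder bound itself as the hypothesis. Our
argument covers this reading too. It even allows the bound to grow with $x$, and
gives a maximal estimate. Let $q_x$ denote the Taylor polynomial of $\gamma_x$
of degree two at $u=0$, and put
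\[
M_N=\max_{0\leq k\leq N}|X_{t_k}-\tx_{t_k}|.
\]

\begin{proposition}
\label{prop:remainder}
Suppose that {\rm(H1)} holds and that
\[
|\gamma_x(u)-q_x(u)|\leq K(1+|x|)\,|u|^3\qquad\text{for all $x$ and $u$.}
\]
Then \eqref{eq:main} holds, and moreover $\E M_N^2\leq C\,\dt$.
\end{proposition}

If we assume nothing about the third derivatives, the rate of convergence
survives in probability. In particular, the next result applies under the
hypotheses of \cite{AB} exactly as they are printed.

\begin{proposition}
\label{prop:probability}
If {\rm(H1)} holds, then
\[
\lim_{\lambda\to\infty}\ \limsup_{N\to\infty}\
\Pb\big(M_N>\lambda\sqrt\dt\big)=0 .
\]
\end{proposition}

Both propositions are proved in Appendix \ref{app:supplements}.

\section{Conclusions}

At the grid times, a $2$-jet scheme is an It\^o integral of the same function
$G$ that defines its limiting SDE. Once this is noticed, the convergence theorem
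of \cite{AB} reduces to the estimate \eqref{eq:integrands}. The whole proof is
then about as long as the standard proof for the Euler scheme, a result which
the original argument takes as its starting point.

\section*{Appendices}
\appendix

\section{Classical results}
\label{app:classical}

We use the following textbook facts. The last is needed only in Appendix
\ref{app:supplements}.

\begin{itemize}
\item {\em It\^o's lemma} \cite[Section 3.3]{KS}. If $Y$ is a continuous
semimartingale in $\R^m$ and $f$ is of class $C^2$, then
\[
\ed f(Y)=\sum_i\frac{\partial f}{\partial y^i}(Y)\,\ed Y^i
+\frac12\sum_{i,j}\frac{\partial^2f}{\partial y^i\partial y^j}(Y)\,\ed[Y^i,Y^j].
\]
\item {\em The It\^o isometry} \cite[Section 3.2]{KS}. If $B$ is a progressively
measurable $n\times d$ matrix process with $\int_r^t\|B_s\|^2\,\ed s<\infty$,
then $\int_r^\cdot B_s\,\ed W_s$ is a continuous martingale on $[r,t]$ and
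\[
\left\|\int_r^tB_s\,\ed W_s\right\|^2=\int_r^t\|B_s\|^2\,\ed s .
\]
\item {\em Existence of solutions} \cite[Section 5.2]{KS}. If $a$ and the
$b_\alpha$ are Lipschitz, then \eqref{eq:sde} has a unique continuous adapted
solution, and $\sup_{t\leq T}\|\tx_t\|<\infty$.
\item {\em Doob's inequality} \cite[Section 1.3]{KS}. A continuous square
integrable martingale $Y$ satisfies $\E\sup_{t\leq T}|Y_t|^2\leq4\,\E|Y_T|^2$.
\end{itemize}

\section{Proofs under weaker hypotheses}
\label{app:supplements}

\begin{proof}[Proof of Proposition \ref{prop:remainder}]
The family $q$ satisfies (H1) and (H2) and defines the same SDE as $\gamma$. We
keep $X$ as the scheme for $\gamma$, but form $G$, and hence $H$, from $q$. The
bound \eqref{eq:step} still holds, by our assumption on $\gamma-q$. Applying
It\^o's lemma to $q$ as in Lemma \ref{lemma:exact} gives
\begin{equation}
X_{t_k}-\tx_{t_k}=\int_0^{t_k}\big(H_s-G(\tx_s,0)\big)\,\ed Z_s+\sum_{j<k}R_j,
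\label{eq:withRemainder}
\end{equation}
where $R_j=\gamma_{X_{t_j}}(\delta W_j)-q_{X_{t_j}}(\delta W_j)$. By
independence, $\|R_j\|\leq C(1+e_j)(\dt)^{3/2}$. So, by the Cauchy--Schwarz
inequality,
\begin{equation}
\Big\|\sum_{j<k}|R_j|\Big\|^2\leq N\sum_{j<k}\|R_j\|^2
\leq C(\dt)^2\sum_{j<k}(1+e_j^2)\leq C\,\dt\,S_k .
\label{eq:remainderSum}
\end{equation}
Hence $e_k^2\leq L\,\dt\,S_k$ still holds, with a larger $L$, and
\eqref{eq:main} follows as before.

By Doob's inequality, we may take a supremum over the upper limit of integration
inside the norm in \eqref{eq:isometry}, provided we replace $1+T$ by $4+T$. We
apply this to the integral in \eqref{eq:withRemainder}. Since $e_j^2\leq C\,\dt$
and $S_N\leq C$, the estimates \eqref{eq:integrands} and \eqref{eq:remainderSum}
give $\E M_N^2\leq C\,\dt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:probability}]
Fix $\rho>0$. Choose a smooth compactly supported function $\chi(x,u)$ which
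equals $1$ when $|x|\leq\rho+1$ and $|u|\leq1$, and set
\[
\hat\gamma_x(u)=q_x(u)+\chi(x,u)\big(\gamma_x(u)-q_x(u)\big).
\]
This family has the same $2$-jets at $u=0$ as $\gamma$, so it satisfies (H1) and
defines the same process $\tx$. Its third derivatives in $u$ have compact
support, so it satisfies (H2). Let $\hat X$ be its scheme and $\hat M_N$ the
corresponding maximal error. By Taylor's theorem Proposition
\ref{prop:remainder} applies, and $\E\hat M_N^2\leq C_\rho\,\dt$.

Suppose that $\sup_{t\leq T}|\tx_t|\leq\rho$, that $\hat M_N\leq1$ and that
$|\delta W_k|\leq1$ for all $k$. Then $\chi(\hat X_{t_k},\delta W_k)=1$ for all
$k<N$. By induction $X$ and $\hat X$ agree on the grid, and so $M_N=\hat M_N$.
We also have
\[
\Pb\big(\max_k|\delta W_k|>1\big)\leq N\,\E|\delta W_0|^4\leq C\,\dt .
\]
Applying Markov's inequality to $\hat M_N^2$, we deduce that
\[
\Pb\big(M_N>\lambda\sqrt\dt\big)
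\leq\Pb\Big(\sup_{t\leq T}|\tx_t|>\rho\Big)+C_\rho\big(\dt+\lambda^{-2}\big).
\]
Let $N$, then $\lambda$, then $\rho$ tend to infinity.
\end{proof}

\end{document}
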